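\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\bR}{\mathbb R}
\newcommand{\bT}{\mathbb T}
\newcommand{\tr}{\operatorname{Tr}}
\newcommand{\rd}{{\rm d}}
\newcommand{\e}{\varepsilon}
\newcommand{\al}{\alpha}
\newcommand{\pt}{\partial}
\newcommand{\wt}{\widetilde}
\newcommand{\cW}{\mathcal W}
\newcommand{\cN}{\mathcal N}
\newcommand{\cM}{\mathcal M}
\newcommand{\cD}{\mathcal D}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cT}{\mathcal T}
\newcommand{\cG}{\mathcal G}
\newcommand{\HS}{{\rm HS}}
\newcommand{\one}{{\bf 1}}

\title{Sharp semiclassics with self-generated magnetic fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the sum of the negative eigenvalues of the three-dimensional
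Pauli operator plus the field energy $\beta\int B^2$, minimized over the
magnetic field $B$. For $C^{1,1}$ potentials we show that it equals the
non-magnetic Weyl term up to $O(h^{-1})$ as soon as $\beta h$ exceeds a
constant. The order of the error is optimal. So is the range of $\beta$,
up to the value of the constant, since for small $\beta h$ the leading
term changes. This error bound was previously known for
$\beta\ge Ch^{-7/4}|\log h|^{3/4}$. The result follows from a two-sided
Weyl estimate with error $Ch^{-1}(1+\int B^2)$, valid for all fields of
finite energy.
\end{abstract}

\section{Introduction}

The ground state energy of non-interacting fermions in a potential $V$
and a magnetic field $B=\nabla\times A$ is $\tr[T_h(A)-V]_-$. Here
$[x]_-=\min\{x,0\}$, $[x]_+=\max\{x,0\}$, and
$$
T_h(A)=(-ih\nabla+A)^2+s\,h\,\sigma\cdot B\qquad\text{on }L^2(\bR^3;\mathbb C^2).
$$
For $s=1$ this is the Pauli operator $[\sigma\cdot(-ih\nabla+A)]^2$. For
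$s=0$ it consists of two copies of the magnetic Schr\"odinger operator.
Both cases are allowed unless we say otherwise. When the particles
generate the field themselves, the total energy is
$$
E(\beta,h,V)=\inf_{A\in H^1(\bR^3;\bR^3)}
\Big(\tr[T_h(A)-V]_-+\beta\int B^2\Big),
$$
with $\beta=\infty$ meaning $B=0$. We compare it with the Weyl term
$$
\cW_h(V)=2(2\pi h)^{-3}\iint[p^2-V(x)]_-\,\rd p\,\rd x
=-\frac{2}{15\pi^2}h^{-3}\int V_+^{5/2}.
$$

Erd\H os and Solovej \cite{ES} showed that $\cW_h(V)$ is the leading term
when $\beta h^2\ge{\rm const}>0$. Erd\H os, Fournais and Solovej extended
this to $\beta h\to\infty$ in \cite{EFS1}. In \cite[Theorem 1.1]{EFS2}
they obtained the error $o(h^{-2+\e})$, with a small $\e>0$, for
$V\in C_0^\infty$ and $\beta h^2\ge{\rm const}$. Ivrii \cite{I1} improved
this error to $O(h^{-1})$, using microlocal analysis and the equation
satisfied by a minimizing field. To our knowledge the strongest estimates
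so far are those of \cite[Section 1.4.2]{I2}. In our notation they bound
the error by
\begin{equation}\label{ivrii}
\begin{cases}
Ch^{-1}&\text{if }\beta\ge Ch^{-7/4}|\log h|^{3/4},\\
Ch^{-3}(\beta h)^{-8/3}|\log\beta h|^2&\text{for smaller $\beta$ with $\beta h$ large}.
\end{cases}
\end{equation}
For fixed large $\beta h$ the second bound has the order of the Weyl term
itself. We prove that the error is $O(h^{-1})$ in this entire range.

Throughout, $V\in C^{1,1}(\bR^3)$ is real with bounded second derivatives,
and the set $\{V>0\}$ is bounded and not empty. We put
$$
v=\max V,\qquad e(V)=\|\nabla^2V\|_\infty\int V_+^{1/2}.
$$

\begin{theorem}\label{thm:main}
There are universal constants $C_0,c_0>0$ with the following properties.

{\rm(i)} If $h>0$ and $\beta h\ge C_0v^{1/2}$, then
$$
|E(\beta,h,V)-\cW_h(V)|\le C_0\,e(V)\,h^{-1}.
$$
If $\beta h\ge2C_0v^{1/2}$, then every $A$ whose total energy is at most
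that of $A=0$ satisfies $\beta\int B^2\le4C_0e(V)h^{-1}$.

{\rm(ii)} In the Pauli case there are $c_V,h_V>0$ such that
$E(\beta,h,V)\le\cW_h(V)-c_Vh^{-3}$ whenever $h\le h_V$ and
$\beta h\le c_0v^{1/2}$.
\end{theorem}

Part (ii) shows that the range in (i) is optimal up to a universal factor.
It is a simple variant of \cite[Theorem 2.1]{EFS1}, where the change of
the leading term for small $\beta h$ was first proved. The order $h^{-1}$
is attained already at $\beta=\infty$. Indeed, for $V=1-x^2$ and
$(2h)^{-1}\in\mathbb N$, summing the oscillator eigenvalues gives
$E(\infty,h,V)=\cW_h(V)+(24h)^{-1}$.

Part (i) comes from an estimate that involves no minimization.

\begin{theorem}\label{thm:all}
There is a universal constant $C_0$ such that for all $h>0$ and all
$A\in H^1(\bR^3;\bR^3)$
\begin{equation}\label{all}
\big|\tr[T_h(A)-V]_--\cW_h(V)\big|\le C_0h^{-1}\Big(e(V)+v^{1/2}\int B^2\Big).
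\end{equation}
\end{theorem}

For $\mu$ times a fixed smooth field, the local error $C(1+\mu^2)h^{-1}$
is due to Sobolev \cite{Sob}; see \cite{Mik} for less regular $V$.
Theorem~\ref{thm:all} shows that only the $L^2$ norm of the field matters.
We do not determine the exact threshold for $\beta h$. We also do not
address the conjecture of \cite{EFS1} that in the Schr\"odinger case the
leading term is $\cW_h(V)$ for every $\beta$.

The proof uses neither pseudo-differential calculus nor minimizing fields.
It starts from the sum rule of Harrell and Stubbe \cite{HS}. Dropping the
remainder in that identity gives the known differential inequalities for
Riesz means \cite{HH,St}. We keep the remainder and bound it by a
commutator of the Fermi projection with the velocity. (For other bounds on
such commutators see \cite{FM,CL}.) For slowly varying fields this
commutator is bounded in turn by a small multiple of the best constant in
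the inequality we are proving. The rapidly oscillating part of the field
is treated by a magnetic version of the positive density estimates of
Frank, Lewin, Lieb and Seiringer \cite{FLLS}, combined with a positive
commutator argument in the manner of Kato \cite{Ka}. Large fields are
removed by Lipschitz truncation \cite{AF}. The multiscale localization
follows \cite{IS,SS,EFS2}.

\section{Local semiclassics with scales}

We write $B_x(r)$ for the ball with center $x$ and radius $r$, and
$|\nabla\otimes A|^2=\sum_{\al,\al'}|\pt_\al A_{\al'}|^2$. A density matrix
is a finite rank operator $0\le\gamma\le1$ with range in the form domain.
For real $\psi$ we set
$$
\tr[\psi H\psi]_-=\inf_\gamma\tr H\psi\gamma\psi,\qquad
\cW_h(V,\psi)=-\frac2{15\pi^2}h^{-3}\int\psi^2V_+^{5/2}.
$$
The trial state $\sum_\nu\psi_\nu\gamma_\nu\psi_\nu$ shows that
\begin{equation}\label{glue}
\tr[\psi H\psi]_-\le\sum_\nu\tr[\psi\psi_\nu H\psi_\nu\psi]_-
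\qquad\text{if }\sum_\nu\psi_\nu^2\le1 .
\end{equation}
Bounds in the other direction come from the IMS formula. We also use the
magnetic Lieb--Thirring inequality of \cite{LLS},
\begin{equation}\label{lls}
\tr[T_h(A)-W]_-\ge-Ch^{-3}\int W_+^{5/2}
-C\Big(h^{-2}\int B^2\Big)^{3/4}\Big(\int W_+^4\Big)^{1/4}.
\end{equation}
To \emph{localize $A$ to $B_x(r)$} means to subtract its mean over
$B_x(2r)$ and multiply by a cutoff supported in $B_x(2r)$ and equal to one
on $B_x(r)$. On $B_x(r)$ this is a gauge transformation. By the Poincar\'e
inequality, the Dirichlet integral of the new field is at most
$C\int_{B_x(2r)}|\nabla\otimes A|^2$.

We prove Theorem~\ref{thm:all} with a cutoff included.

\begin{theorem}\label{thm:scales}
Let $v\ge\max V$ and $\mu\ge\|\nabla^2V\|_\infty$. Let $\psi$ be real and
smooth with $|\pt^n\psi|\le(\mu/v)^{|n|/2}$ for $|n|\le3$. Then, with a
universal $C$, for all $h>0$ and $A\in H^1$
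$$
\big|\tr[\psi(T_h(A)-V)\psi]_--\cW_h(V,\psi)\big|
\le Ch^{-1}\Big(\mu\int V_+^{1/2}+v^{1/2}\int|\nabla\otimes A|^2\Big).
$$
\end{theorem}

{\it Remark.} In the local setting of \cite[Theorem 3.1]{EFS2}, where
$\psi$ lives in $B_0(\ell)$ and $V$ has size $f^2$, we can extend $V$ with
support in $B_0(2\ell)$ and localize $A$. The error is then at most
$Ch^{-1}\big(f^3\ell+f\int_{B_0(2\ell)}|\nabla\otimes A|^2\big)$.

\subsection{Proof of Theorems~\ref{thm:main} and \ref{thm:all}}

In the gauge $\nabla\cdot A=0$ we have $\int|\nabla\otimes A|^2=\int B^2$,
so Theorem~\ref{thm:all} is the case $\psi=1$ of Theorem~\ref{thm:scales}.
Both claims of Theorem~\ref{thm:main}(i) follow from the lower bound in
\eqref{all} for general $A$ and the upper bound for $A=0$.

For (ii), let $V(0)=v$ and fix $r$ such that $V\ge v/2$ on $B_0(r)$. Take
$A=bh^{-1}A_1$ with $b>0$, where $A_1\in C_0^\infty(B_0(2r))$ equals
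$\frac12(-x_2,x_1,0)$ on $B_0(r)$ and $\int|\nabla\times A_1|^2\le Cr^3$.
For the constant field of strength $b/h$, let $\gamma$ project onto the
states in the lowest Landau band with $p_3^2\le v/4$. They have kinetic
energy at most $v/4$, and $\gamma$ has the constant density
$\varrho=bv^{1/2}/(4\pi^2h^3)$. Choose $\psi\in C_0^\infty(B_0(r))$ with
$0\le\psi\le1$ and $\int\psi^2\ge r^3$. The energy of $\psi\gamma\psi$ is
at most $\varrho\int(h^2|\nabla\psi|^2-v\psi^2/4)$. Outside $B_0(2r)$ we use
the Dirichlet ground state and the usual Weyl law. For small $h$ this gives
$$
h^3\big(E(\beta,h,V)-\cW_h(V)\big)\le r^3\big(-c\,bv^{3/2}+Cv^{5/2}+C\beta h\,b^2\big).
$$
Now take $b=3Cv/c$ and then $c_0$ small. \qed

\section{Local semiclassics with lower bound}

The main technical result concerns potentials bounded away from zero. We
state it for $h=1$ on the large torus $\bT=(\bR/R\mathbb Z)^3$, whose
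functions we identify with periodic functions on $\bR^3$. Put
$$
H(A)=T_1(A)-V,\qquad\cN(A)=R+\int_\bT|\nabla\otimes A|^2 .
$$

\begin{theorem}[Semiclassical asymptotics]\label{thm:sc}
Let $R\ge10^4$ and $\Lambda\ge4$. Let $V\in C^{1,1}(\bT)$ and
$\psi\in C^\infty(\bT)$ be real, with $2\le V\le4$ and
$$
|\pt^nV|\le\Lambda R^{-|n|}\quad(|n|\le2),\qquad
|\pt^n\psi|\le\Lambda R^{-|n|}\quad(|n|\le3).
$$
Then, with $C$ depending only on $\Lambda$, for all $A\in H^1(\bT;\bR^3)$
$$
\big|\tr[\psi H(A)\psi]_--\cW_1(V,\psi)\big|\le C\cN(A).
$$
\end{theorem}

We first deduce Theorem~\ref{thm:scales} from it.

\subsection{Multiscaling}

Let $V$ be as in Theorem~\ref{thm:scales} and let $O=\{V>0\}$. For $x\in O$
let $r(x)$ be the largest $r$ such that
$$
r\sup_{B_x(r)}|\nabla V|+\mu r^2\le\inf_{B_x(r)}V .
$$
This condition passes to all sub-balls, so $r(x)$ is $1$-Lipschitz. Also
$r(x)\le(v/\mu)^{1/2}$. Equality holds at $r=r(x)$, and this gives
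$V(x)\le2r|\nabla V(x)|+3\mu r^2$. Hence $\ell=r/100$ satisfies
\begin{equation}\label{ellint}
\int_OV^{3/2}\ell^{-2}\le C\int_O\big(V^{-1/2}|\nabla V|^2+\mu V^{1/2}\big)
\le C\mu\int V_+^{1/2}.
\end{equation}
For the last step, let $t\downarrow0$ in the identity
$$
\int_O(V+t)^{-1/2}|\nabla V|^2=-2\int\big((V_++t)^{1/2}-t^{1/2}\big)\Delta V .
$$

The standard construction for a slowly varying scale
\cite[Section 1.4]{Ho} gives points $x_\nu\in O$ and functions
$\psi_\nu\in C_0^\infty(B_{x_\nu}(\ell_\nu))$, where $\ell_\nu=\ell(x_\nu)$,
such that $\sum\psi_\nu^2=1$ on $O$ and
$|\pt^n\psi_\nu|\le C_n\ell_\nu^{-|n|}$. The balls
$\wt B_\nu=B_{x_\nu}(2\ell_\nu)$ have bounded overlap. Put
$f_\nu^2=V(x_\nu)/3$. On $\wt B_\nu$ the function $\ell$ is comparable with
$\ell_\nu$, and
\begin{equation}\label{Vloc}
|V-3f_\nu^2|\le f_\nu^2/10,\qquad|\pt^nV|\le Cf_\nu^2\ell_\nu^{-|n|}\quad(|n|\le2).
\end{equation}

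\subsection{Proof of Theorem~\ref{thm:scales}}

Let $I$ be the finite set of $\nu$ with $f_\nu\ell_\nu\ge Nh$, where $N$ is
a large constant, and let $\psi_*^2=1-\sum_{\nu\in I}\psi_\nu^2$. The
localization error
$\mathcal I=h^2(|\nabla\psi_*|^2+\sum_{\nu\in I}|\nabla\psi_\nu|^2)$ is at
most $C_1h^2\ell_\nu^{-2}$ on each $\wt B_\nu$. It vanishes outside the
balls with $\nu\in I$. We fix $N\ge2000$ with $N^2\ge2C_1$. Then
$\mathcal I\le V_+$.

Let $\nu\in I$ and $0\le z\le C_1h^2\ell_\nu^{-2}$. We claim that
\begin{equation}\label{oneball}
\big|\tr[\psi\psi_\nu(T_h(A)-V-z)\psi_\nu\psi]_--\cW_h(V,\psi\psi_\nu)\big|
\le\frac Ch\Big(f_\nu^3\ell_\nu+f_\nu\int_{\wt B_\nu}|\nabla\otimes A|^2\Big).
\end{equation}
Localize $A$ to $B_{x_\nu}(\ell_\nu)$, and multiply $V-3f_\nu^2$ by the same
cutoff. Measure lengths in units of $h/f_\nu$, energies in units of
$f_\nu^2$, and $A$ in units of $f_\nu$. Then periodize with period
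$R=5f_\nu\ell_\nu/h$. By \eqref{Vloc}, Theorem~\ref{thm:sc} applies with a
universal $\Lambda$. The rescaled Dirichlet integral is at most
$C(hf_\nu)^{-1}\int_{\wt B_\nu}|\nabla\otimes A|^2$. Removing $z$ from the
Weyl term costs $Ch^{-1}f_\nu^3\ell_\nu$. This proves \eqref{oneball}. By
\eqref{ellint}, the sum of these errors over $\nu\in I$ is bounded as in
the theorem.

Where $\psi_*\ne0$ we have $V+\mathcal I\le W$, with
$W=\min\{2V,Ch^2\ell^{-2}\}$ on $O$ and $W=0$ elsewhere. By \eqref{ellint},
$$
|\cW_h(V,\psi\psi_*)|\le h^{-3}\int W^{5/2}\le Ch^{-1}\mu\int V_+^{1/2}.
$$
Since $W\le2v$, \eqref{lls} and Young's inequality give
$$
\tr[T_h(A)-W]_-\ge-Ch^{-3}\int W^{5/2}-Ch^{-1}v^{1/2}\int B^2 .
$$
The lower bound in Theorem~\ref{thm:scales} now follows from the IMS
formula and \eqref{oneball} with $z=C_1h^2\ell_\nu^{-2}$. The upper bound
follows from \eqref{glue} and \eqref{oneball} with $z=0$. \qed

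\section{Proof of the Semiclassical Theorem~\ref{thm:sc}}\label{sec:sc}

From now on we work on $\bT$. By mollification we may assume that $V$ is
smooth. We use a frequency cutoff $q\in(0,1]$, which is fixed in
Section~\ref{sec:boot}. Constants $C$ depend only on $\Lambda$, and
constants $C_q$ may also depend on $q$.

For $0\le r\le1$, let $M(r)$ be the smallest number $M\ge1$ such that
\begin{equation}\label{defM}
\tr[H(A)-z]_-\ge\cW_1(V+z)-M\cN(A)\quad\text{for all }A\in H^1(\bT),\ |z|\le r .
\end{equation}
We will see in Lemma~\ref{lm:dec} that $M(1)$ is finite. The main task is
to bound $M(1/2)$ independently of $R$.

\subsection{Slowly varying fields}

Call $A$ \emph{slow} if it is a trigonometric polynomial with frequencies
$|k|\le q$ and $\|\nabla\otimes A\|_\infty\le C_*$. Here $C_*$ is the
universal constant obtained in the proof of Lemma~\ref{lm:dec}. By
Bernstein's inequality, the higher derivatives of $A$ are then bounded
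uniformly in $q$.

For slow $A$ write $\Pi=-i\nabla+A$, $H=H(A)$ and $\cN=\cN(A)$. Let
$\lambda_j\ge-4$ and $u_j$ be the eigenvalues and orthonormal
eigenfunctions of $H$. Put $X_{jk}=\langle u_j,Xu_k\rangle$ and
$P_z=\one(H\le z)$. Define $F\ge0$ by
$$
F^2=|\nabla\otimes A|^2+|\nabla^2A|^2+R^{-2},\qquad\text{so that}\quad\int F^2\le2\cN .
$$
After a linear gauge transformation, the coefficients of $H$ are bounded
in $W^{2,\infty}(B_x(2))$. The interior $H^2$ and $H^4$ estimates and
Sobolev's inequality give $|u(x)|\le C\|(H+5)u\|$ and
$|\Pi u(x)|+|\Pi\otimes\Pi u(x)|\le C\|(H+5)^2u\|$. With
$\langle\lambda\rangle=1+|\lambda|$, this means that for all $x$
\begin{equation}\label{dens}
\sum_j\langle\lambda_j\rangle^{-2}|u_j(x)|^2
+\sum_j\langle\lambda_j\rangle^{-4}\big(|\Pi u_j(x)|^2+|\Pi\otimes\Pi u_j(x)|^2\big)\le C .
\end{equation}
We have $[\Pi_\al,\Pi_{\al'}]=-iB_{\al\al'}$ with
$B_{\al\al'}=\pt_\al A_{\al'}-\pt_{\al'}A_\al$. Therefore
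$|[H,\Pi]u|\le CF(|u|+|\Pi u|)$ pointwise, and
\begin{equation}\label{force}
\sum_j\langle\lambda_j\rangle^{-4}\|[H,\Pi]u_j\|^2\le C\cN .
\end{equation}
A change of the vector potential acts as follows:
$$
H(A+a)=H+\cJ(a)+a^2,\qquad\cJ(a)=\Pi\cdot a+a\cdot\Pi+s\,\sigma\cdot(\nabla\times a).
$$
The quantity that controls all errors is
\begin{equation}\label{defD}
\cD(z)=\sum_{\al=1}^3\ \sum_{\lambda_j\le z<\lambda_k}(\lambda_k-\lambda_j)|(\Pi_\al)_{kj}|^2
=\frac12\sum_{\al=1}^3\tr P_z[\Pi_\al,[H,\Pi_\al]] .
\end{equation}
The next two propositions are proved in Sections~\ref{sec:sum} and
\ref{sec:osc}. Let $\|w\|_*=\sum_{|n|\le2}R^{|n|}\|\pt^nw\|_\infty$.

\begin{proposition}\label{prop:sum}
If $A$ is slow, $|z|\le1$, and $w$ is real and smooth, then
$$
\Big|\tr w[H-z]_-+\frac2{15\pi^2}\int w(V+z)^{5/2}\Big|\le C\|w\|_*\big(\cD(z)+\cN\big).
$$
\end{proposition}

\begin{proposition}\label{prop:osc}
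Let $A$ be slow, $|z|\le1$, $0<d\le1$, and
\begin{equation}\label{defcM}
\cM\ge d^{-1}\cN+\sup_{|\zeta-z|\le d}\cD(\zeta).
\end{equation}
Put $S_\e=\one(|H-z|\le\e)$ and
$\cT(Q)=\sum_{j,k}(|\lambda_j-z|+|\lambda_k-z|)|Q_{jk}|^2$. Suppose that
$\|Q\|\le1$ and $S_\Theta^\perp QS_\Theta^\perp=0$ for some $\Theta\ge5$.
Then for every vector field $b\in H^2(\bT)$
\begin{equation}\label{osc1}
|\tr\cJ(\pt_\al b)Q|\le C_\Theta\|b\|_{H^2}\big(\cT(Q)+\cM\big)^{1/2}.
\end{equation}
Moreover, for $b\in H^3(\bT)$,
\begin{equation}\label{osc2}
|\tr\cJ(\Delta b)P_z|\le C\|b\|_{H^2}\cM^{1/2}.
\end{equation}
\end{proposition}

These results bound energies by $\cD$. The next lemma bounds $\cD$ by
energies, with a small factor in front of $M$.

\begin{lemma}\label{lm:D}
There is $q_0>0$, depending only on $\Lambda$, such that for $q\le q_0$,
slow $A$ and $|z|\le r\le1$,
$$
\cD(z)\le C\big(1+q^2M(r)\big)\cN .
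$$
\end{lemma}

\begin{proof}
The commutation relations give
$$
[\Pi_\al,[\Pi^2,\Pi_\al]]=\sum_{\al'}\big(\Pi_{\al'}(\pt_\al B_{\al\al'})
+(\pt_\al B_{\al\al'})\Pi_{\al'}+2B_{\al\al'}^2\big).
$$
Since $\sum_\al\pt_\al B_{\al\al'}=-(\nabla\times B)_{\al'}$ and
$\Delta B=-\nabla\times\nabla\times B$, we obtain with \eqref{dens}
\begin{equation}\label{D1}
2\cD(z)=\tr P_z\big(-\cJ(\nabla\times B)+4B^2-\Delta V\big)
\le-\tr P_z\cJ(\nabla\times B)+C\cN .
\end{equation}
Let $a=q^{-2}\nabla\times B$. As $A$ has frequencies at most $q$, we have
$\cN(A+a)\le4\cN$ and $\int a^2\le q^{-2}\cN$. Use \eqref{defM} for $A+a$,
with $P_z$ as a trial state. Together with Proposition~\ref{prop:sum} this
gives
\begin{align*}
\cW_1(V+z)-4M(r)\cN&\le\tr[H-z]_-+\tr P_z\cJ(a)+\tr P_za^2\\
&\le\cW_1(V+z)+C\cD(z)+q^{-2}\tr P_z\cJ(\nabla\times B)+Cq^{-2}\cN .
\end{align*}
Inserting this in \eqref{D1} yields
$2\cD(z)\le Cq^2\cD(z)+4q^2M(r)\cN+C\cN$. For small $q$ the first term on
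the right can be absorbed.
\end{proof}

\subsection{Truncating and smoothing $A$}

\begin{lemma}\label{lm:dec}
Let $A\in H^1(\bT)$ and $\cN=\cN(A)$. There are a slow field $A_0$, a field
$a=\Delta b$, an open set $\Omega$, and Lipschitz functions with
$\chi^2+\wt\chi^2=1$ such that:

{\rm(i)} $A=A_0+a$ near the support of $\chi$, $\chi=1$ outside $\Omega$,
$|\nabla\chi|^2+|\nabla\wt\chi|^2\le3\cdot\one_\Omega$, and
$|\Omega|\le C\cN$;

{\rm(ii)} $\cN(A_0)\le C\cN$, $\|b\|_{H^3}^2\le C_q\cN$, and
$\sup_x\|a\|_{H^1(B_x(1))}\le C_q$;

{\rm(iii)} $\tr[\wt\chi(T_1(A)-8)\wt\chi]_-\ge-C\cN$.

\noindent Moreover, $M(1)<\infty$.
\end{lemma}

\begin{proof}
Let $m(x)$ be the supremum over $r\ge1$ of the mean of
$|\nabla\otimes A|^2$ over $B_x(r)$. Then $m(y)\le Cm(x)$ for
$|x-y|\le10$, and $|\{m>t\}|\le C\cN/t$ by the maximal inequality. Put
$\Omega=\{m>1\}$, and let $U_t$ be the set of points within distance $t$ of
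$\Omega^c$. Let $\chi$ and $\wt\chi$ be the cosine and sine of
$\frac\pi2\min\{1,{\rm dist}(x,\Omega^c)\}$. If $\Omega=\bT$, then (i) and
(ii) hold with $\chi=0$ and $A_0=b=0$. So assume $\Omega\ne\bT$.

Let $A_1(x)$ be the mean of $A$ over $B_x(1)$. Then
$|\nabla\otimes A_1|\le m^{1/2}$ and
$$
\|A-A_1\|_{H^1(B_x(1))}\le C\|\nabla\otimes A\|_{L^2(B_x(2))}.
$$
For $|x-y|\ge1$, the Poincar\'e inequality on balls of dyadic radii around
$x$ and $y$ gives
$|A_1(x)-A_1(y)|\le C|x-y|\,(m(x)+m(y))^{1/2}$. Hence $A_1$ is
$C$-Lipschitz on $U_3$. Let $A_2$ be a periodic $C$-Lipschitz extension of
$A_1|_{U_3}$. Take a cutoff $\eta$ with bounded gradient, equal to one on
$U_2$ and supported in $U_3$, and set $A'=A_2+\eta(A-A_1)$. Then $A'=A$ on
$U_2$, and
\begin{equation}\label{Aprime}
\int|\nabla\otimes A'|^2\le C(\cN+|\Omega|)\le C\cN,\qquad
\sup_x\int_{B_x(1)}|\nabla\otimes A'|^2\le C .
\end{equation}

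Let $\kappa$ be a radial Schwartz function whose Fourier multiplier lies in
$[0,1]$, equals one for $|k|\le1/2$, and vanishes for $|k|\ge1$. Put
$\kappa_q(x)=q^3\kappa(qx)$, $A_0=\kappa_q*A'$ and $a=A'-A_0$. The second
bound in \eqref{Aprime} gives $\|\nabla\otimes A_0\|_\infty\le C_*$ with a
universal $C_*$, so $A_0$ is slow. The same bound and the formula
$a(x)=\int\kappa_q(y)(A'(x)-A'(x-y))\rd y$ give
$\|a\|_{H^1(B_x(1))}\le C/q$. Finally, $a$ has no frequencies below $q/2$,
so $b=\Delta^{-1}a$ satisfies $\|b\|_{H^3}\le C_q\|\nabla\otimes A'\|_2$.
This proves (i) and (ii).

For (iii) apply the IMS formula with a partition into unit balls
$B_{x_i}(1)$ of bounded overlap. After localizing $A$, \eqref{lls} bounds
the contribution of each ball from below by
$-C(1+\int_{B_{x_i}(2)}|\nabla\otimes A|^2)$. Only balls meeting $\Omega$
contribute. They lie in $\{m>c\}$, so there are at most $C\cN$ of them.
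The same argument with all the balls gives
$\tr[T_1(A)-8]_-\ge-C(R^3+\cN)$. Hence $M(1)\le CR^2$.
\end{proof}

\subsection{Replacing $A$ with its slow part}

\begin{lemma}\label{lm:replace}
Let $A$, $A_0$ and $\cN=\cN(A)$ be as in Lemma~\ref{lm:dec}, and let
$|z|\le1$. Suppose that $\cM\ge\cN$ and that \eqref{defcM} holds for the
field $A_0$. Then
$$
\tr[H(A)-z]_-\ge\tr[H(A_0)-z]_--C_q(\cN\cM)^{1/2}.
$$
\end{lemma}

\begin{proof}
In this proof $H$, $\Pi$, $\cJ$ and $P=P_z$ refer to $A_0$. By the IMS
formula and Lemma~\ref{lm:dec}(i),(iii), and since $a^2\ge0$, it suffices
to prove the lower bound for
$\tr(H-z+\cJ(a)-3\cdot\one_\Omega)\gamma$, where $\gamma$ is any density
matrix. Let
$$
t=\tr(H-z)(\gamma-P)=\sum_j|\lambda_j-z|\,|(\gamma-P)_{jj}| .
$$
As in \cite{FLLS}, $\gamma^2\le\gamma$ implies
$((\gamma-P)^2)_{jj}\le|(\gamma-P)_{jj}|$. Hence $\cT(\gamma-P)\le2t$.

By Lemma~\ref{lm:dec}(ii), $a^2+|\nabla\times a|$ has $L^2$ norm at most
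$C_q$ on every unit ball. The Schwarz, Sobolev and diamagnetic
inequalities therefore give $\pm\cJ(a)\le\frac14\Pi^2+C_q$. Since the field
of $A_0$ is bounded, $\Pi^2\le H+C$. So we can choose $\Theta\ge5$,
depending on $q$, such that $\gamma^>=S_\Theta^\perp\gamma S_\Theta^\perp$
satisfies
$$
\tr(\cJ(a)-6)\gamma^>\ge-\tfrac12\tr(H-z)\gamma^>\ge-t/2 .
$$
From $\gamma\le2S_\Theta+2\gamma^>$ and \eqref{dens} we get
$3\tr\one_\Omega\gamma\le C_q\cN+6\tr\gamma^>$.

The operator $Q=\gamma-P-\gamma^>$ satisfies $\|Q\|\le2$,
$S_\Theta^\perp QS_\Theta^\perp=0$ and $\cT(Q)\le2t$. Since
$a=\sum_\al\pt_\al(\pt_\al b)$, Proposition~\ref{prop:osc} gives
$$
|\tr\cJ(a)P|+|\tr\cJ(a)Q|\le C_q\cN^{1/2}(t+\cM)^{1/2}.
$$
Altogether,
$$
\tr(H-z+\cJ(a)-3\cdot\one_\Omega)\gamma
\ge\tr[H-z]_-+\frac t2-C_q\cN^{1/2}(t+\cM)^{1/2}-C_q\cN .
$$
It remains to minimize over $t\ge0$.
\end{proof}

\subsection{The lower bound without cutoff}\label{sec:boot}

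Let $q\le q_0$, $|z|\le r<r'\le1$ and $d=r'-r$. By Lemma~\ref{lm:D} for
$A_0$, we may take $\cM=C(M(r')+d^{-1})\cN(A)$ in Lemma~\ref{lm:replace}.
Proposition~\ref{prop:sum} and Lemma~\ref{lm:D} also give
$$
\tr[H(A_0)-z]_-\ge\cW_1(V+z)-C_2\big(1+q^2M(r)\big)\cN(A),
$$
where $C_2\ge1$ does not depend on $q$. Since $A$ and $z$ are arbitrary,
$$
M(r)\le C_2\big(1+q^2M(r)\big)+C_q\big(M(r')+(r'-r)^{-1}\big)^{1/2}.
$$
We now fix $q\le q_0$ with $C_2q^2\le1/2$. As $M(r)$ is finite, we conclude
that $M(r)\le\frac14M(r')+C(r'-r)^{-1}$. Iterating along $r_n=1-2^{-n}$
gives $M(1/2)\le4^{-n}M(1)+C$ for every $n$. Hence
\begin{equation}\label{Mbound}
M(1/2)\le C .
\end{equation}

\subsection{Inserting the cutoff}

We first prove the upper bound in Theorem~\ref{thm:sc}. Use
Lemma~\ref{lm:dec}, and let $H$, $\cJ$ and $P=P_0$ refer to $A_0$. By
\eqref{Mbound} and Lemma~\ref{lm:D}, \eqref{defcM} holds with $z=0$,
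$d=1/2$ and $\cM=C\cN$, where $\cN=\cN(A)$.

Take the trial state $\chi P\chi$. On its support we may replace $A$ by
$A_0+a$. The functions $\chi\psi u_j$ and $\psi u_j$ agree outside
$\Omega$. By \eqref{dens}, removing $\chi$ therefore changes the energy by
at most $C\int_\Omega(1+a^2+|\nabla\otimes a|)\le C\cN$. Thus
$$
\tr[\psi H(A)\psi]_-\le\tr\psi^2[H]_-+\tr(|\nabla\psi|^2+\psi^2a^2)P
+\tr\psi\cJ(a)\psi P+C\cN .
$$
The first term is at most $\cW_1(V,\psi)+C\cN$ by
Proposition~\ref{prop:sum}. The second is at most $C\cN$ by \eqref{dens}.
For the third we write
$$
\psi\cJ(a)\psi=\cJ(\Delta(\psi^2b))+\cJ(a')-s\,\sigma\cdot(\nabla\psi^2\times a),
\qquad a'=\psi^2\Delta b-\Delta(\psi^2b).
$$
The first part contributes at most $C\cN$ by \eqref{osc2}. Since
$\|a'\|_{H^1}\le CR^{-1}\|b\|_{H^2}$, the other two contribute at most
$CR^{3/2}R^{-1}\|b\|_{H^2}\le C\cN$ by \eqref{dens}. This proves the upper
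bound.

For the lower bound we may assume $|\psi|\le1/2$, by homogeneity. The upper
bound then applies to $\wt\psi=(1-\psi^2)^{1/2}$. By \eqref{glue} and
\eqref{Mbound},
$$
\tr[\psi H(A)\psi]_-\ge\tr[H(A)]_--\tr[\wt\psi H(A)\wt\psi]_-\ge\cW_1(V,\psi)-C\cN .
$$
This proves Theorem~\ref{thm:sc}, given Propositions~\ref{prop:sum} and
\ref{prop:osc}. \qed

\section{Proof of Proposition~\ref{prop:sum}}\label{sec:sum}

\subsection{A sum rule with remainder}

\begin{lemma}\label{lm:rule}
Let $A$ be slow, $\zeta\ge-1$ and $G=[\zeta-H]_+$. For real smooth $w$,
$$
\big|4\tr w(V+\zeta)G-7\tr wG^2\big|\le C\|w\|_*\big(\cD(\zeta)+\langle\zeta\rangle^3\cN\big).
$$
\end{lemma}

\begin{proof}
Assume $\|w\|_*=1$ and write $P=P_\zeta$. By \eqref{dens}, the density of
$P$ is at most $C\langle\zeta\rangle^2$, and
$\tr G\le C\langle\zeta\rangle^3R^3$. For real $\phi$ let
$X_\al(\phi)=\Pi_\al\phi+\phi\Pi_\al=2\phi\Pi_\al-i\pt_\al\phi$. Introduce
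the non-negative form
$$
(X,X')_\zeta=\sum_{\lambda_j\le\zeta<\lambda_k}\omega_{jk}\overline{X_{kj}}X'_{kj},
\qquad\omega_{jk}=\frac{(\zeta-\lambda_j)(\lambda_k-\zeta)}{\lambda_k-\lambda_j}.
$$

\emph{Step 1: the identity.}
Let $g$ be one of the six functions $\frac R{2\pi}\sin(2\pi x_\al/R)$ and
$\frac R{2\pi}\cos(2\pi x_\al/R)$, $\al=1,2,3$. Put $\theta=\pt_\al g$,
$X=X_\al(w\theta)$ and $X'=X_\al(\theta)=i[H,g]$. Then
$i[X,g]=2w\theta^2$. With $G_j=[\zeta-\lambda_j]_+$ we get
$$
2\tr w\theta^2G^2=i\sum_{j,k}(G_j^2-G_k^2)X_{jk}g_{kj}
=\sum_{\lambda_j\ne\lambda_k}\frac{G_j^2-G_k^2}{\lambda_k-\lambda_j}X_{jk}X'_{kj}.
$$
The quotient equals $G_j+G_k$ if both eigenvalues lie on the same side of
$\zeta$, and $G_j+G_k-\omega_{jk}$ if $\lambda_j\le\zeta<\lambda_k$. Also
$X'_{kj}=0$ if $\lambda_j=\lambda_k$. This gives a weighted form of the
identity of \cite{HS},
\begin{equation}\label{hs}
2\tr w\theta^2G^2=\tr G(XX'+X'X)-2\operatorname{Re}(X,X')_\zeta .
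\end{equation}
Integration by parts shows that
\begin{gather*}
\langle u,(XX'+X'X)u\rangle=8\int w\theta^2|\Pi_\al u|^2
+2\int\big(\pt_\al(w\theta)\pt_\al\theta-\pt_\al^2(w\theta^2)\big)|u|^2,\\
\int w|\Pi u_j|^2=\langle u_j,w(\lambda_j+V-s\,\sigma\cdot B)u_j\rangle
+\frac12\int(\Delta w)|u_j|^2 .
\end{gather*}
The terms with derivatives of $w$ or $\theta$ contribute at most
$CR^{-2}\tr G\le C\langle\zeta\rangle^3R$. For each $\al$ the two functions
$\theta^2$ add up to one. Summing \eqref{hs} over $g$ and dividing by two,
we obtain
\begin{equation}\label{hs2}
4\tr w(V+\zeta)G-7\tr wG^2
=\sum_g\operatorname{Re}(X,X')_\zeta+4s\tr w\,\sigma\cdot B\,G+O(\langle\zeta\rangle^3R).
\end{equation}

\emph{Step 2: the remainder.}
Let $\phi$ be $\theta$ or $w\theta$, so $|\phi|+R|\nabla\phi|\le C$. Write
$$
P^\perp X_\al(\phi)P=2P^\perp\phi P\Pi_\al P+2P^\perp\phi P^\perp\Pi_\al P
-iP^\perp(\pt_\al\phi)P .
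$$
We bound the form $(\cdot,\cdot)_\zeta$ on each term. For the first use
$\omega_{jk}\le\lambda_k-\zeta$. This gives at most
$$
4\|\Pi_\al P\|^2\sum_{\lambda_j\le\zeta<\lambda_k}(\lambda_k-\lambda_j)|\phi_{kj}|^2
=4\|\Pi_\al P\|^2\tr P|\nabla\phi|^2\le C\langle\zeta\rangle^3R .
$$
For the other two use $\omega_{jk}\le G_j$. This gives at most
$C\sum_jG_j\|P^\perp\Pi_\al u_j\|^2\le C\cD(\zeta)$ and $CR^{-2}\tr G$,
respectively. By the Schwarz inequality,
$|(X,X')_\zeta|\le C(\cD(\zeta)+\langle\zeta\rangle^3R)$.

\emph{Step 3: the spin term.}
Since $2i\sigma_3=[\sigma_1,\sigma_2]$, we have
$2i\tr wB_3\sigma_3G=\tr wB_3\sigma_1[\sigma_2,G]$. The matrix elements of
$[\sigma_2,G]$ are bounded in modulus by those of
$[\sigma_2,H]=s[\sigma_2,\sigma\cdot B]$. They vanish unless one of the two
eigenvalues is at most $\zeta$. Hence
$$
|\tr wB_3\sigma_3G|\le C\tr PB^2\le C\langle\zeta\rangle^2\cN .
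$$
The other components are treated in the same way. The lemma now follows
from \eqref{hs2}.
\end{proof}

\subsection{Integration in the energy}

Let $\Psi(\zeta)=\tr w(V+\zeta)^{-7/2}[\zeta-H]_+^2$. Then $2\Psi'(\zeta)$
is the expression estimated in Lemma~\ref{lm:rule}, with the weight
$w(V+\zeta)^{-9/2}$. Therefore
$$
|\Psi'(\zeta)|\le C\|w\|_*\langle\zeta\rangle^{-9/2}\big(\cD(\zeta)+\langle\zeta\rangle^3\cN\big).
$$
By \eqref{defD} and \eqref{force},
$$
\int_{-1}^\infty\langle\zeta\rangle^{-9/2}\cD(\zeta)\,\rd\zeta
\le C\sum_{\al,j,k}\langle\lambda_j\rangle^{-9/2}(\lambda_k-\lambda_j)^2|(\Pi_\al)_{kj}|^2
\le C\cN .
$$
The leading order local Weyl law for the fixed operator $H$ gives
$\Psi(\zeta)\to\frac8{105\pi^2}\int w$ as $\zeta\to\infty$. No uniformity
is needed in this limit. We conclude that
$|\Psi(z)-\frac8{105\pi^2}\int w|\le C\|w\|_*\cN$. Replacing $w$ by
$w(V+z)^{5/2}$, we get
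$$
\Big|\tr\frac w{V+z}[z-H]_+^2-\frac8{105\pi^2}\int w(V+z)^{5/2}\Big|\le C\|w\|_*\cN .
$$
Finally apply Lemma~\ref{lm:rule} at $\zeta=z$ with the weight $w/(V+z)$.
Since $\frac74\cdot\frac8{105}=\frac2{15}$, this proves
Proposition~\ref{prop:sum}. \qed

\section{Proof of Proposition~\ref{prop:osc}}\label{sec:osc}

\subsection{Reduction to a bound on densities}

We absorb $z$ into $V$, so that $z=0$ and $1\le V\le5$. For $K=S_1KS_1$
define the matrix valued density and current by $\varrho_K(x)=K(x,x)$ and
$j_K(x)=(\Pi K+K\Pi)(x,x)$. Put
$\Phi_K=|\nabla\varrho_K|+|\nabla\otimes j_K|$.

\begin{lemma}\label{lm:Phi}
If $\|Q\|\le1$ and $K=S_1QS_1$, then $\int\Phi_K^2\le C(\cT(Q)+\cM)$.
\end{lemma}

Let us first deduce Proposition~\ref{prop:osc}. Integration by parts gives
$|\tr\cJ(\pt_\al b)K|\le C\|b\|_{H^1}\|\Phi_K\|_2$. Moreover
$\|Q-K\|_\HS^2\le\cT(Q)$ and $S_\Theta^\perp(Q-K)S_\Theta^\perp=0$. So, by
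\eqref{dens},
$$
|\tr\cJ(\pt_\al b)(Q-K)|\le2\|\cJ(\pt_\al b)S_\Theta\|_\HS\|Q-K\|_\HS
\le C_\Theta\|b\|_{H^2}\cT(Q)^{1/2}.
$$
This proves \eqref{osc1}. For \eqref{osc2} we may assume that $b$ is
smooth, and we use
$$
\cJ(\pt_\al^2b)=i[\Pi_\al,\cJ(\pt_\al b)]-2\sum_{\al'}B_{\al\al'}\pt_\al b_{\al'} .
$$
The last term contributes at most $C\cN^{1/2}\|b\|_{H^1}$ to the trace
against $P_0$. The commutator contributes $\tr\cJ(\pt_\al b)Q$ with
$Q=i[P_0,\Pi_\al]$. Here $\|Q\|\le C$, $S_5^\perp QS_5^\perp=0$ and
$\cT(Q)\le2\cD(0)\le2\cM$. So \eqref{osc2} follows from \eqref{osc1}.

It remains to prove Lemma~\ref{lm:Phi}.

\subsection{States near the Fermi level are spread out}

Let $Y_\e=S_{2\e}^\perp\Pi S_\e$, an operator with three components
$Y_{\e,\al}$. We claim that
\begin{equation}\label{Y}
\|Y_\e\|_\HS^2\le C\cM/\e,\qquad0<\e\le1 .
\end{equation}
Its non-zero matrix elements have $|\lambda_j-\lambda_k|\ge\e$. If
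$2\e\le d$, the left side is thus at most
$\e^{-1}(\cD(\e)+\cD(-2\e))\le2\cM/\e$. If $2\e>d$, then by \eqref{force}
it is at most $C\e^{-2}\cN\le C\cN/(d\e)$.

From now on a length $L\ge1$ is always paired with the energy
$$
\e=\e_L=L^{-19/10}.
$$

\begin{lemma}\label{lm:spread}
If $1\le L\le R^{3/7}$, $y\in\bT$ and $u=S_\e u$, then
$$
\int_{B_y(2L)}\big(|u|^2+|\Pi u|^2\big)\le C\big(L\e\|u\|^2+\|Y_\e u\|^2\big).
$$
\end{lemma}

\begin{proof}
Note that $L\le R/100$, $\e\ge\max\{L^{-2},R^{-1}\}$ and
$\|\Pi u\|\le C\|u\|$. Let $\eta(x_\al)$ be a cutoff on scale $L$ that
equals one for $|x_\al-y_\al|\le3L$ and vanishes for
$|x_\al-y_\al|\ge4L$. Choose a periodic function $g(x_\al)$ with
$g'=\eta^2-R^{-1}\int_0^R\eta^2$ and $|g|\le CL$. The operator
$X=i[H,g]=2g'\Pi_\al-ig''$ satisfies
$$
\|S_{2\e}Xu\|\le3\e\|g\|_\infty\|u\|,\qquad
\|Xu-2\eta^2\Pi_\al u\|\le C\Big(\frac LR+\frac1L\Big)\|u\| .
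$$
Both right sides are at most $CL\e\|u\|$. Hence
$\|S_{2\e}\eta^2\Pi_\al u\|\le CL\e\|u\|$. Since
$\Pi_\al u=S_{2\e}\Pi_\al u+Y_{\e,\al}u$, we get
$$
\|\eta\Pi_\al u\|^2=\langle\eta^2\Pi_\al u,\Pi_\al u\rangle
\le CL\e\|u\|^2+\|\eta\Pi_\al u\|\,\|Y_\e u\| .
$$
Using this for $\al=1,2,3$ gives the required bound for
$\int_{B_y(3L)}|\Pi u|^2$.

Next let $\phi$ be a cutoff on scale $L$, equal to one on $B_y(2L)$ and
supported in $B_y(3L)$. We have $1\le V=T_1(A)-H\le3\Pi^2-H$, and
$\langle\phi u,H\phi u\rangle\ge\operatorname{Re}\langle\phi^2u,Hu\rangle\ge-\e\|u\|^2$.
Therefore $\|\phi u\|^2\le6\|\phi\Pi u\|^2+C\e\|u\|^2$.
\end{proof}

\subsection{Removing $A$ on a good ball}

Let $\delta\in(0,1]$ be a small constant. Consider $L\ge1$ and $y$ with
\begin{equation}\label{small}
\int_{B_y(2L)}F^2\le\delta L^{-5/3}.
\end{equation}
Since $F\ge R^{-1}$, this forces $L\le R^{3/7}$. Let $\bar A$ be the mean of
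$A$ over $B_y(2L)$. Let $\chi_y$ be a cutoff on scale $L$, equal to one on
$B_y(L)$ and supported in $B_y(2L)$. Define
$\Gamma_yu=\chi_ye^{i\bar A\cdot x}u$, viewed as a function on $\bR^3$, and
$$
m_y(p)=\big(1+L^2(p^2-V(y))^2\big)^{1/2},\qquad
Z_y=m_y(-i\nabla)\Gamma_yS_\e .
$$

\begin{lemma}\label{lm:free}
If $\delta$ is small enough and \eqref{small} holds, then for $u=S_\e u$
and $K=S_\e KS_\e$,
\begin{gather}
\|Z_yu\|^2\le C\int_{B_y(2L)}\big(|u|^2+|\Pi u|^2+L^2|Hu|^2\big)
\le C\big(L\e\|u\|^2+\|Y_\e u\|^2\big),\label{Z1}\\
|u(y)|^2\le CL^{-1}\|Z_yu\|^2,\label{Z2}\\
\int_{B_y(L)}\Phi_K^2\le CL^{-2}\|Z_yKZ_y^*\|_\HS^2 .\label{Z3}
\end{gather}
\end{lemma}

\begin{proof}
Write $m=m_y$ and $\|f\|_m=\|m(-i\nabla)f\|$. We have $\int m^{-2}\le C/L$
and $\int(1+|p|)^6m^{-6}\le C/L$. The H\"older and Hausdorff--Young
inequalities give
\begin{equation}\label{sob}
\|f\|_\infty\le CL^{-1/2}\|f\|_m,\qquad\|f\|_3+\|\nabla f\|_3\le CL^{-1/6}\|f\|_m .
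\end{equation}
The first bound is \eqref{Z2}.

Let $A_y=A-\bar A$. Apply the Poincar\'e and Sobolev inequalities on
$B_y(2L)$; their constants are uniform in $L\ge1$. Together with
$|V-V(y)|\le CL/R$ they give, with all norms taken on this ball,
\begin{equation}\label{Asmall}
\|A_y\|_\infty+\|A_y\|_6+\|\nabla\otimes A\|_6+\|V-V(y)\|_6
\le C\|F\|_2\le C\delta^{1/2}L^{-5/6}.
\end{equation}
By \eqref{sob}, every $f$ supported in the ball satisfies
$$
L\big\|\big(H(A_y)+\Delta+V(y)\big)f\big\|\le C\delta^{1/2}\|f\|_m .
$$
For small $\delta$ it follows that $\|f\|_m\le C(\|f\|+L\|H(A_y)f\|)$.
Taking $f=\Gamma_yu$ and commuting with $\chi_y$ gives the first inequality
in \eqref{Z1}. The second follows from Lemma~\ref{lm:spread} and $L\e\le1$.

For \eqref{Z3}, let $\wt K=\Gamma_yK\Gamma_y^*$. Let $\wt\varrho$ and
$\wt j$ be its density and current, the latter formed with $-i\nabla$ in
place of $\Pi$. In Fourier space $Z_yKZ_y^*$ has the kernel
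$m(p)\wt K(p,p')m(p')$. So, by the Schwarz inequality,
$\|\wt\varrho\|_\infty\le CL^{-1}\|Z_yKZ_y^*\|_\HS$ and
$$
\|\nabla\wt\varrho\|_2^2+\|\nabla\otimes\wt j\|_2^2\le C\|Z_yKZ_y^*\|_\HS^2\,\sup_kI(k),
$$
where
$$
I(k)=k^2\int\frac{1+p^2+(p-k)^2}{m(p)^2m(p-k)^2}\,\rd p .
$$
Use the coordinates $r=|p|$ and $r'=|p-k|$. Then
$\rd p=2\pi|k|^{-1}rr'\,\rd r\,\rd r'$ and $|r-|k||\le r'$. By symmetry we
may restrict to $r\ge r'$, where $|k|\le2r$. Since
$r^2(1+r^2)m(r)^{-2}\le C\,\one(r\le5)m(r)^{-2}+CL^{-2}$, we find
\begin{align*}
I(k)&\le C\int_0^\infty\frac{r'\,\rd r'}{m(r')^2}
\int_{r\ge0,\ |r-|k||\le r'}\frac{r^2(1+r^2)}{m(r)^2}\,\rd r\\
&\le\frac CL\int_0^\infty\frac{r'(1+r')}{m(r')^2}\,\rd r'\le\frac C{L^2}.
\end{align*}
On $B_y(L)$ we have $\varrho_K=\wt\varrho$ and $j_K=\wt j+2A_y\wt\varrho$.
There $|A_y|\le C$ by \eqref{Asmall}, and $\|\nabla\otimes A\|_2\le1$ by
\eqref{small}. This proves \eqref{Z3}.
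\end{proof}

We fix $\delta$ as in this lemma. It also bounds the density
$n_\e(y)=\sum_{|\lambda_j|\le\e}|u_j(y)|^2$ of $S_\e$. For a spin index
$\tau$ let $u_{y,\tau}=S_\e(\,\cdot\,;y,\tau)$. The $\tau$ component of
this function at $y$ equals $\|u_{y,\tau}\|^2$. Hence \eqref{Z1} and
\eqref{Z2} give
$\|u_{y,\tau}\|^4\le C\e\|u_{y,\tau}\|^2+CL^{-1}\|Y_\e u_{y,\tau}\|^2$.
Put $\xi(y)^2=\sum_\tau\|Y_\e u_{y,\tau}\|^2$. Then
\begin{equation}\label{ldos}
n_\e(y)\le C\big(\e+L^{-1/2}\xi(y)\big)\quad\text{if \eqref{small} holds},
\qquad\int_\bT\xi^2=\|Y_\e\|_\HS^2\le C\cM/\e .
\end{equation}

\subsection{Decomposition in energy: proof of Lemma~\ref{lm:Phi}}

For $L=1,2,4,\dots$ put $K_L=S_{\e_L}QS_{\e_L}$ and
$$
\cG_L=\Big\{y\in\bT:\ \int_{B_y(5L)}F^2\le\delta L^{-5/3}\Big\}.
$$
These sets decrease with $L$ and are empty for $L>R^{3/7}$. At a point of
$\cG_{L'}\setminus\cG_{2L'}$ we write
$K_1=K_{L'}+\sum_{L<L'}(K_L-K_{2L})$. This gives
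\begin{equation}\label{tele}
\|\Phi_{K_1}\|_2\le\|\Phi_{K_1}\|_{L^2(\cG_1^c)}
+\sum_L\Big(\|\Phi_{K_L-K_{2L}}\|_{L^2(\cG_L)}+\|\Phi_{K_L}\|_{L^2(\cG_L\setminus\cG_{2L})}\Big).
\end{equation}
Differentiating the diagonal of a kernel amounts to applying
$i[\Pi,\,\cdot\,]$, so $\Phi_{K_1}\le C$ by \eqref{dens}. By Chebyshev's
inequality $|\cG_1^c|\le C\cN$. The first term in \eqref{tele} is thus at
most $C\cN^{1/2}$.

Fix $L$, and let $\cG\subset\cG_L$ and $K=S_\e KS_\e$ with $\|K\|\le2$. Let
$\{y_i\}$ be a maximal $L$-separated subset of $\cG$, and put
$Z_i=Z_{y_i}$. The balls $B_{y_i}(L)$ cover $\cG$, and the balls
$B_{y_i}(10L)$ have bounded overlap. By the first inequality in \eqref{Z1},
$\sum_iZ_i^*Z_i\le C$. Apply \eqref{Z3}, then the second inequality in
\eqref{Z1}, and then \eqref{Y}:
\begin{align}
\int_\cG\Phi_K^2&\le CL^{-2}\sum_i\big(L\e\|KZ_i^*\|_\HS^2+\|Y_\e KZ_i^*\|_\HS^2\big)\notag\\
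&\le CL^{-1}\e\sum_i\|KZ_i^*\|_\HS^2+CL^{-1/10}\cM .\label{key}
\end{align}

\emph{The differences.} Let $K=K_L-K_{2L}$ and $\cG=\cG_L$. The non-zero
matrix elements of $K$ have $|\lambda_j|+|\lambda_k|\ge\e/4$. Hence
$\sum_i\|KZ_i^*\|_\HS^2\le C\|K\|_\HS^2\le C\cT(Q)/\e$, and
\begin{equation}\label{part1}
\int_{\cG_L}\Phi_{K_L-K_{2L}}^2\le CL^{-1}\cT(Q)+CL^{-1/10}\cM .
\end{equation}

\emph{The last scale.} Let $K=K_L$ and $\cG=\cG_L\setminus\cG_{2L}$. Each
$y_i$ satisfies $\int_{B_{y_i}(10L)}F^2>\delta(2L)^{-5/3}$, so there are at
most $CL^{5/3}\cN$ of these points. The set $U=\bigcup_iB_{y_i}(3L)$
therefore has volume at most $CL^{14/3}\cM$. Every point of $U$ satisfies
\eqref{small}. For $|\lambda_j|\le\e$, the eigenvalue equation and the
boundedness of $B$ give
$\int_{B_{y_i}(2L)}|\Pi u_j|^2\le C\int_{B_{y_i}(3L)}|u_j|^2$. By
\eqref{Z1} and \eqref{ldos},
\begin{align*}
\sum_i\|KZ_i^*\|_\HS^2&\le\sum_i\|Z_i\|_\HS^2\le C\int_Un_\e
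\le C\e|U|+CL^{-1/2}|U|^{1/2}(\cM/\e)^{1/2}\\
&\le C\big(L^{83/30}+L^{167/60}\big)\cM\le CL^{14/5}\cM .
\end{align*}
Since $L^{-1}\e L^{14/5}=L^{-1/10}$, \eqref{key} yields
\begin{equation}\label{part2}
\int_{\cG_L\setminus\cG_{2L}}\Phi_{K_L}^2\le CL^{-1/10}\cM .
\end{equation}
The square roots of \eqref{part1} and \eqref{part2} are summable over
dyadic $L$. Inserting them in \eqref{tele} proves Lemma~\ref{lm:Phi}. This
completes the proof of Proposition~\ref{prop:osc}, and with it the proofs
of all the theorems. \qed

\end{document}
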